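\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newcommand{\Out}{{\rm Out}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\FS}{\mathcal{FS}}
\newcommand{\PG}{\mathcal{PG}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\IA}{{\rm IA}_n(\mathbb{Z}/3)}
\newcommand{\id}{{\rm id}}
\let\phi=\varphi

\begin{document}
\title{Exponential growth and hyperbolic actions of ${\rm Out}(F_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamenst\"adt and Hensel constructed a hyperbolic $\Out(F_n)$-graph on which, for $n=3$, all exponentially growing elements are loxodromic, and they conjectured that a graph with this property exists in every rank. We show that for all $n\geq 3$ the set of loxodromic elements of their graph is maximal among all actions of $\Out(F_n)$ on hyperbolic spaces. Thus the conjecture fails for every $n\geq 4$. We then show that it is virtually true: in every rank, a finite index subgroup acts on a hyperbolic graph whose loxodromic elements are exactly the exponentially growing ones. This graph is a quasi-line, and for $n\geq 4$ no non-elementary action has this property.
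\end{abstract}

\maketitle

\section{Introduction}

A \emph{free splitting} of the free group $F_n$ is a minimal action of $F_n$ on a simplicial tree with trivial edge stabilizers and no global fixed point. The \emph{free splitting graph} $\FS(F_n)$ has a vertex for each free splitting, up to equivariant homeomorphism, and an edge for each collapse. Handel and Mosher showed that it is hyperbolic \cite{HM13}. They also showed that an element of $\Out(F_n)$ is \emph{loxodromic} on it, that is, has positive translation length, precisely if one of its attracting laminations fills $F_n$ \cite{HM19}.

Many exponentially growing automorphisms are not of this kind. Bestvina and Feighn \cite{BF14} detect all of them by an action on a finite product of hyperbolic spaces. Hamenst\"adt and Hensel \cite{HH24} found that in rank three one space is enough. For $n\geq 3$ they construct a hyperbolic $\Out(F_n)$-graph $\PG_n$ which projects to $\FS(F_n)$, with quasi-convex fibers modeled on the free splitting graphs of the free factors of rank $n-1$. Let $\E_n$ be the set of all $\phi\in\Out(F_n)$ such that some power of $\phi$ preserves the conjugacy class of a free factor $A$ of rank $n$ or $n-1$ and is loxodromic on $\FS(A)$. The elements of $\E_n$ are loxodromic on $\PG_n$, and $\E_3$ consists of all exponentially growing elements of $\Out(F_3)$. It is conjectured in \cite{HH24} that for every $n$ there is a hyperbolic $\Out(F_n)$-graph on which all exponentially growing elements are loxodromic.

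Our first result says that not a single element can be added to $\E_n$. Throughout, hyperbolic spaces are geodesic and actions are isometric.

\begin{theorem}\label{maximal}
Let $n\geq 3$ and let $\Out(F_n)$ act on a hyperbolic space $X$.
\begin{enumerate}
\item Suppose that all loxodromic elements of $\FS(F_n)$ are loxodromic on $X$. Then any other loxodromic element of $X$ has a power which preserves the conjugacy class of a free factor of rank $n-1$.
\item If all elements of $\E_n$ are loxodromic on $X$, then no other element is.
\end{enumerate}
\end{theorem}

Part (1) applies to every $X$ with an equivariant Lipschitz map to $\FS(F_n)$. Part (2) determines the loxodromic elements of $\PG_n$. It also disproves the conjecture for every $n\geq 4$, since an exponentially growing automorphism of $F_2$, extended by the identity, is then not in $\E_n$. However, the conjecture becomes true in a subgroup of finite index.

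\begin{theorem}\label{virtual}
For every $n\geq 2$ there are a finite index subgroup $\Gamma<\Out(F_n)$ and a hyperbolic $\Gamma$-graph on which an element of $\Gamma$ is loxodromic if and only if it grows exponentially. The graph is a Cayley graph of $\Gamma$ for an infinite generating set, and it is quasi-isometric to a line.
\end{theorem}

Thus virtually, the product in \cite{BF14} can be replaced by a single factor. The next result shows that for $n\geq 4$ such an action has to be elementary, and that the full group needs exponentially many factors.

\begin{theorem}\label{rigid}
Let $n\geq 4$.
\begin{enumerate}
\item Let a finite index subgroup $\Gamma<\Out(F_n)$ act on a hyperbolic space $X$ so that all its exponentially growing elements are loxodromic. Then $\Gamma$ preserves a pair of points in $\partial X$, and there is no equivariant coarsely Lipschitz map $X\to\FS(F_n)$.
\item Let $\Out(F_n)$ act on a product of $k$ hyperbolic spaces, possibly permuting the factors, so that all exponentially growing elements have positive translation length. If $n$ is sufficiently large then $k\geq 2^{n/2}$.
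\end{enumerate}
\end{theorem}

Theorem \ref{virtual} is proved with quasimorphisms. For mapping class groups, Bestvina, Bromberg and Fujiwara \cite{BBF16} showed that every exponentially growing element of the level three subgroup is detected by a quasimorphism, using a weak discreteness property called WWPD. The action on $\FS(F_n)$ is not acylindrical \cite{HM19}, but Handel and Mosher constructed WWPD elements in certain subgroups of $\Out(F_n)$ \cite[Theorem E]{HM15}. We show that every loxodromic element of $\FS(F_n)$ is WWPD, in the following form.

\begin{theorem}\label{wwpd}
Let $\phi$ be loxodromic on $\FS(F_n)$ and let $x\in \FS(F_n)$. For every $D>0$ there is $N>0$ such that each $\theta\in\Out(F_n)$ with $d(\theta\phi^jx,\phi^jx)\leq D$ for all $|j|\leq N$ fixes both fixed points of $\phi$ in $\partial\FS(F_n)$.
\end{theorem}

Section \ref{sec:tiles} collects what we need about attracting laminations. In Section \ref{sec:null} we study subgroups without loxodromic elements and prove Theorem \ref{maximal}. Section \ref{sec:commuting} contains the proof of Theorem \ref{rigid}. In Section \ref{sec:shadows} we compare leaf segments in nearby free splittings, which leads to Theorem \ref{wwpd}. In Section \ref{sec:lines} this is combined with subfactor projections to prove Theorem \ref{virtual}.

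\section{Laminations and tiles}\label{sec:tiles}

Let $F$ be a free group of finite rank at least two. An element of $\Out(F)$ grows exponentially if and only if it has an attracting lamination \cite{BFH00}. The \emph{support} of such a lamination is the smallest conjugacy class of free factors which carries it, and the lamination \emph{fills} if its support is $F$.

\begin{theo}[Theorems 1.1, 1.2 and Corollary 1.3 of \cite{HM19}]\label{HM}
If $\phi\in\Out(F)$ has a filling attracting lamination $\Lambda$, then $\phi$ is loxodromic on $\FS(F)$, and the stabilizer of $\Lambda$ fixes both fixed points of $\phi$ in $\partial\FS(F)$. If $\phi$ has no such lamination, then its orbits in $\FS(F)$ are bounded.
\end{theo}

Suppose that $\phi$ is represented by a relative train track map on a marked graph $G$ whose top stratum grows exponentially and has a primitive transition matrix, with Perron--Frobenius eigenvalue $\lambda>1$. Collapsing the lower strata in the universal cover $\tilde G$ yields a free splitting $T$. There is an induced map $f:T\to T$ with $f(gx)=\Phi(g)f(x)$ for a representative $\Phi$ of $\phi$, and $\Phi$ permutes the nontrivial vertex stabilizers of $T$. Each iterate $f^m$ is injective on edges. The image of an edge under $f^m$ is called an \emph{$m$-tile}. Let $\ell$ be the image in $T$ of a lift of a generic leaf of the lamination $\Lambda$ of the top stratum. It has two endpoints in $\partial F$. We use the following standard facts, see \cite[Section 3.1]{BFH00}.
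\begin{itemize}
\item[(T1)] The $m$-tiles form finitely many $F$-orbits. An $(m+k)$-tile is a concatenation of $m$-tiles whose number is comparable to $\lambda^k$. Any given tile has a translate in every $m$-tile once $m$ is large.
\item[(T2)] Every finite subpath of $\ell$ lies in a tile, and every tile has a translate in $\ell$. For a nontrivial finite subpath $\sigma\subset \ell$, the set
\[R(\sigma)=\{h\in F\mid h\sigma\subset\ell\}\]
accumulates at both endpoints of $\ell$.
\end{itemize}
Every outer automorphism has a rotationless power, and this power is represented by a completely split relative train track map, or \emph{CT} \cite{FH11}. A stratum of a CT which is irreducible and does not grow exponentially is a single edge $E$, mapped to $Eu$ for a path $u$ in lower strata. So either $\phi$ fixes the free splitting dual to the top edge, or the top stratum is as above. In the latter case the filtration property of CTs gives in addition (see \cite[Section 2]{HM19}):
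\begin{itemize}
\item[(T3)] There is no free splitting in which the support of $\Lambda$ and all vertex stabilizers of $T$ are elliptic.
\end{itemize}

\begin{lemma}\label{transverse}
Let $A$ be the representative of the support of $\Lambda$ whose boundary contains the endpoints of $\ell$, and let $T_A\supset\ell$ be its minimal subtree in $T$. The translates of $T_A$ cover $T$, and if $T_A$ and $gT_A$ share an edge then $g\in A$.
\end{lemma}
\begin{proof}
The translates of $\ell$ cover $T$. If $\ell$ and $g\ell$ share an edge, then the lines $f^k(\ell)$ and $f^k(g\ell)$ share a $k$-tile. They are carried by $\Phi^k(A)$ and $\Phi^k(gAg^{-1})$, which are conjugates of $A$. Since $A$ is finitely generated and malnormal, the minimal subtrees in $\tilde G$ of distinct conjugates of $A$ have uniformly bounded intersection. Taking $k$ large gives $g\in A$.

It remains to see that $Y=A\ell$ equals $T_A$, that is, that $Y$ is connected. Let $A_0<A$ be the stabilizer of the component of $Y$ containing $\ell$. Collapsing the components of $Y$ in $T$ yields an $A$-tree with trivial edge stabilizers, so $A_0$ is a free factor of $A$. By the first paragraph, $A_0$ contains $R(e)$ for each edge $e\subset\ell$. Thus $A_0$ carries $\ell$ by (T2), and $A_0=A$.
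\end{proof}

\begin{example}\label{flip}
Let $F=R*\langle s,t\rangle$, and let $w\in R$ lie in no proper free factor of $R$, with $w=1$ if $R$ is trivial. Consider the following automorphisms, which fix $R$ pointwise:
\[\iota:\ s\mapsto t,\ t\mapsto s^{-1},\qquad P:\ s\mapsto t^2wt\,s\,tw^{-1}t^2,\ t\mapsto t.\]
The automorphism $Q=\iota P^{-1}\iota^{-1}$ fixes $s$ and maps $t$ to $sw^{-1}s^2\,t\,s^2ws$. As $P$ commutes with $\iota^2$, the product $\alpha=PQ$ satisfies
\[\iota\alpha\iota^{-1}=\alpha^{-1}.\]
The words $\alpha(s),\alpha(t)$ contain both $s$ and $t$, only with positive exponents, and they begin and end with such letters. Hence $\alpha$ defines a relative train track map of the rose with top stratum $\{s,t\}$. Let $e$ be the edge of $T$ from the base vertex $v$ to $tv$. The tile which reads $\alpha(s)=P(s)$ contains the edges $e$, $te$, $t^2we$ and $t^2wtse$. By Lemma \ref{transverse}, a representative of the support of the lamination contains $t,w,s$, and so it equals $F$. Thus $\alpha$ is loxodromic on $\FS(F)$.
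\end{example}

If $F=A*\langle x\rangle$, then an automorphism which preserves $A$ maps $x$ to $ux^{\pm1}v$ with $u,v\in A$ \cite[Lemma 3.2.1]{BFH00}. In particular it fixes a free splitting. Call a free splitting of $F$ \emph{thin} if all its vertex stabilizers have corank at least two. The next proposition reduces the study of elliptic elements of $\FS(F)$ to the study of stabilizers.

\begin{proposition}\label{decompose}
Suppose that $\psi\in\Out(F)$ is not loxodromic on $\FS(F)$ and that no power of $\psi$ fixes a free splitting. After replacing $\psi$ by a power, there are a subgroup $N<\Out(F)$ normalized by $\psi$ and an element $\nu\in N$ such that $N$ fixes a thin splitting and $\nu\psi$ fixes a thin splitting.
\end{proposition}
\begin{proof}
Represent a power of $\psi$ by a CT. Its top stratum grows exponentially. Let $T$ and $A$ be as above. By Theorem \ref{HM} we have $A\neq F$. The conjugacy classes of $A$ and of the vertex stabilizers $F_v$ of $T$ are $\psi$-periodic, so these groups have corank at least two.

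Let $U$ be the bipartite incidence graph whose vertices are the translates of $T_A$ and those vertices of $T$ which have nontrivial stabilizer or lie in at least two translates. By Lemma \ref{transverse}, $U$ is a tree (compare the skeleton in \cite{Gu04}), and the stabilizer of the edge $(T_A,v)$ is $A\cap F_v$. Suppose that this group is trivial. Then $v$ lies in at least two translates of $T_A$. Every invariant subtree of $U$ contains all translates of $T_A$, and hence contains this edge. Collapsing all other orbits of edges then yields a free splitting which violates (T3). So all edge stabilizers of $U$ are nontrivial. Conversely, $A\cap F_v\neq 1$ implies $v\in T_A$. Therefore the vertices of $U$ correspond to the conjugates of $A$ and the nontrivial groups $F_v$, and adjacency means nontrivial intersection. Any automorphism which preserves these two families of subgroups acts on $U$. After taking a power, $\psi$ acts trivially on $U/F$.

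We use the following gluing construction twice. Choose one of the two families. Suppose that to each group $H$ in this family we assign, equivariantly, an $H$-tree $Z_H$ which is a point or a free splitting, and in which the stabilizers of the edges of $U$ at $H$ are elliptic. Each of these stabilizers fixes a unique point of $Z_H$. Identify two such points if the corresponding edges of $U$ meet at a vertex of the other family. The result is an $F$-tree $Z$ with trivial edge stabilizers. Suppose that $\Psi\in\Aut(F)$ preserves both families and that there are $\Psi$-equivariant isomorphisms $Z_H\to Z_{\Psi(H)}$. They respect the gluing points, so they are unique by minimality, and they combine to a $\Psi$-equivariant automorphism of $Z$.

Let $N$ consist of the outer automorphisms which preserve the conjugacy class of $A$ and agree on each $F_v$ with a conjugation. It is normalized by $\psi$. Choose a free splitting $S$ whose nontrivial vertex stabilizers are the conjugates of $A$, and let $Z_{F_v}$ be the minimal subtree of $F_v$ in $S$. The resulting tree $Z$ is $N$-invariant. The inclusions $Z_{F_v}\subset S$ define an equivariant map $Z\to S$, so the vertex stabilizers of $Z$ lie in conjugates of $A$. Thus the minimal subtree of $Z$ is a thin splitting fixed by $N$.

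Now choose a representative $\Psi$ of $\psi$ with $\Psi(A)=A$. A maximal tree in $T_A/A$ gives a decomposition $A=A_1*\cdots*A_k*A'$, where the $A_j$ represent the nontrivial vertex stabilizers of $T_A$, that is, the stabilizers of the edges of $U$ at $A$. Since $\psi$ acts trivially on $U/F$, the restriction $\Psi|A_j$ is an automorphism $\beta_j$ of $A_j$ followed by a conjugation in $A$. The automorphism $\beta=\beta_1*\cdots*\beta_k*\id$ of $A$ preserves $T_A$, and $\beta\circ(\Psi|A)^{-1}$ agrees on each $A_j$ with a conjugation in $A$. Hence the latter extends to an automorphism of $F$ which acts by conjugations on the other vertex groups of $U/F$ \cite[Section 2]{Le05}. Its class $\nu$ lies in $N$, and the restriction of $\nu\psi$ to $A$ preserves $T_A$. As $T$ is obtained by gluing the translates of $T_A$, the element $\nu\psi$ fixes the thin splitting $T$.
\end{proof}

\section{Subgroups without loxodromic elements}\label{sec:null}

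Let a group act on a hyperbolic space $X$, and let $\tau(g)=\lim d(x,g^kx)/k$ denote translation length. Call a subgroup \emph{null} if it contains no loxodromic element. We use two classical facts, see \cite[Section 3]{CCMT15}. A null subgroup has bounded orbits or fixes a unique point of $\partial X$. A subgroup which fixes a point of $\partial X$ carries a homogeneous quasimorphism $b$, the Busemann quasimorphism, with $|b|=\tau$.

\begin{lemma}\label{basic}
\begin{enumerate}
\item On an abelian subgroup, $\tau$ is the absolute value of a homomorphism to $\mathbb{R}$.
\item If a loxodromic element $g$ normalizes a null subgroup $N$, then $N$ fixes one of the fixed points of $g$, and all elements of $Ng$ are loxodromic.
\item If $H$ fixes a point of $\partial X$, then no loxodromic element of $H$ is conjugate in $H$ to its inverse.
\end{enumerate}
\end{lemma}
\begin{proof}
The centralizer of a loxodromic element fixes both of its fixed points. Homogeneous quasimorphisms are conjugation invariant, and they are additive on commuting elements. This gives (1) and (3).

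In (2), if $N$ has bounded orbits then $d(\nu g^kx,g^kx)=d(g^{-k}\nu g^kx,x)$ is bounded for $\nu\in N$, so $N$ fixes both fixed points of $g$. Otherwise the unique fixed point of $N$ is fixed by $g$. In either case $b$ is defined on $N\langle g\rangle$ and vanishes on $N$. As $(\nu g)^k\in Ng^k$ for all $k$, we get $b(\nu g)=b(g)$.
\end{proof}

For the remainder of this section let $n\geq 3$, and let $\Out(F_n)$ act on $X$ so that every loxodromic element of $\FS(F_n)$ is loxodromic on $X$. Unless we name another space, ``loxodromic'' refers to $X$. Part (1) of the next lemma uses a trick which goes back to Gersten \cite{Ge94}.

\begin{lemma}\label{coranktwo}
Let $F_n=R*\langle s,t\rangle$.
\begin{enumerate}
\item The group $K$ of all automorphisms which fix $R$ pointwise and map $s$ into $RsR$ and $t$ into $RtR$ is null.
\item For $\beta\in\Aut(R)$, the element $\beta*\id$ is not loxodromic.
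\end{enumerate}
\end{lemma}
\begin{proof}
For $u\in R$ let $\rho_s,\rho_t$ multiply $s$, respectively $t$, on the right by $u$. These elements commute and are conjugate. The product $\rho_s\rho_t$ fixes $ts^{-1}$, so it is conjugate to $\rho_s$ as well. Real numbers with $|a|=|b|=|a+b|$ vanish, so $\tau(\rho_s)=0$ by Lemma \ref{basic}(1). The same holds for left multiplications. Each element of $K$ is a product of four commuting elements of these types, and (1) follows.

Suppose that $\beta*\id$ is loxodromic. It normalizes $K$ and commutes with $\id*\Aut\langle s,t\rangle$. By Lemma \ref{basic}(2), the group generated by these two subgroups fixes a point of $\partial X$. This group contains the elements $\iota$ and $\alpha$ of Example \ref{flip}, and $\alpha$ is loxodromic by hypothesis. This contradicts Lemma \ref{basic}(3).
\end{proof}

\begin{lemma}\label{thin}
The stabilizer of a thin splitting $S$ of $F_n$ is null.
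\end{lemma}
\begin{proof}
It suffices to consider the finite index subgroup $H$ which acts trivially on $S/F_n$. Let $G_1,\dots,G_k$ be the vertex groups. The kernel $N$ of $H\to\prod\Out(G_i)$ is the group of twists, and each of its elements is a product of commuting twists about the oriented edges of $S/F_n$ \cite[Sections 2 and 4]{Le05}.

Consider a twist by $u\in G_i$. If the edge is non-separating, the twist has the form $t\mapsto tu$ for a decomposition $F_n=A*\langle t\rangle$ with $G_i<A$. Since $G_i$ is a proper free factor of $A$, Lemma \ref{coranktwo}(1) applies. If the edge is separating, the twist conjugates $B$ by $u$ for a decomposition $F_n=A*B$ with $G_i<A$. If $B$ has rank one, Lemma \ref{coranktwo}(1) applies again. Otherwise the twist is also represented by conjugating $A$ by $u^{-1}$, and Lemma \ref{coranktwo}(2) applies. Thus $N$ is null by Lemma \ref{basic}(1).

Write $F_n=G_1*\cdots*G_k*F'$ using a maximal tree in $S/F_n$. Each coset of $N$ in $H$ contains an element $\beta_1*\cdots*\beta_k*\id$. It is a product of commuting elements as in Lemma \ref{coranktwo}(2), so it is not loxodromic. By Lemma \ref{basic}(2), no element of the coset is.
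\end{proof}

\begin{lemma}\label{corankone}
Suppose that all elements of $\E_n$ are loxodromic, and let $F_n=A*\langle x\rangle$. Then the group $K_A$ of all automorphisms which fix $A$ pointwise and map $x$ into $AxA$ is null.
\end{lemma}
\begin{proof}
Left and right multiplications of $x$ commute, and they are exchanged by the inversion of $x$. So if the lemma fails, there is $u\in A$ such that $\rho_u:x\mapsto xu$ and $\lambda_u:x\mapsto ux$ are both loxodromic. For $\beta\in\Aut(A)$, the conjugate of $\rho_u$ by $\beta*\id$ is $\rho_{\beta(u)}$. It commutes with $\lambda_u$ and therefore has the same pair of fixed points as $\lambda_u$ and $\rho_u$. Thus a subgroup $H<\Aut(A)$ of index at most two fixes a point of $\partial X$. By Lemma \ref{basic}(3) and the hypothesis, we get a contradiction from any $\gamma\in\Aut(A)$ which is loxodromic on $\FS(A)$ and is conjugated to its inverse by an element of $H$, since $\gamma^2\in H$.

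Apply Example \ref{flip} to $A$. If $\iota\in H$, take $\gamma=\alpha$. This covers $n\geq 4$, because then $\iota$ lies in the perfect group ${\rm SAut}(A)$. If $n=3$ and $\iota\notin H$, then $H$ contains one of the involutions $s\leftrightarrow t$ and $s\mapsto s^{-1}$, as their product is $\iota^{\pm1}$. Call it $r$. Let $g\in\Aut(A)$ act on homology by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $r$ conjugates $\gamma=rgrg^{-1}$ to its inverse. The matrix of $\gamma$ has determinant one and trace $3$ or $6$, so $\gamma$ is loxodromic on $\FS(A)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{maximal}]
Let $\phi$ be loxodromic on $X$ but not on $\FS(F_n)$. We freely replace $\phi$ by powers. If no power of $\phi$ fixes a free splitting, then Proposition \ref{decompose} and Lemma \ref{thin} give a null subgroup $N$ normalized by $\phi$ and a non-loxodromic element in $N\phi$. This contradicts Lemma \ref{basic}(2). So $\phi$ fixes a free splitting, which is not thin by Lemma \ref{thin}. Hence $\phi$ preserves the conjugacy class of a free factor $A$ with $F_n=A*\langle x\rangle$. This shows (1).

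Now assume that all elements of $\E_n$ are loxodromic. We may assume that $\phi$ lies in the group $H$ of classes of automorphisms which preserve $A$ and map $x$ into $AxA$. The restriction map $r:H\to\Out(A)$ is surjective, and its kernel is null by Lemma \ref{corankone}.

If $\psi\in\Out(A)$ fixes a free splitting of $A$, then no element of $r^{-1}(\psi)$ is loxodromic. Indeed, a power of $\psi$ has a representative $\beta$ whose action on the tree fixes a vertex. Then $\beta*\id$ fixes the thin splitting of $F_n$ obtained by attaching a loop labeled $x$ at this vertex, and Lemmas \ref{thin} and \ref{basic}(2) apply.

In particular, no power of $r(\phi)$ fixes a free splitting of $A$. Suppose that $r(\phi)$ is not loxodromic on $\FS(A)$, and take $N<\Out(A)$ and $\nu$ from Proposition \ref{decompose}. By the previous paragraph, $r^{-1}(N)$ is null and the elements of $r^{-1}(\nu)\phi$ are not loxodromic. As $\phi$ normalizes $r^{-1}(N)$, this contradicts Lemma \ref{basic}(2). Thus $\phi\in\E_n$.
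\end{proof}

\section{Commuting automorphisms}\label{sec:commuting}

In this section $n\geq 4$. Call an action of a finite index subgroup of $\Out(F_n)$ on a hyperbolic space \emph{admissible} if all exponentially growing elements of the subgroup are loxodromic. Call two exponentially growing elements of $\Out(F_n)$ \emph{equivalent} if in every admissible action, their powers have the same pair of fixed points at infinity. This relation is invariant under conjugation, and commuting elements are equivalent. If $C$ is an equivalence class and $H$ is its stabilizer under conjugation, then
\begin{itemize}
\item[(a)] $H$ contains every $g$ with $gCg^{-1}\cap C\neq\emptyset$;
\item[(b)] every exponentially growing element of $H$ lies in $C$.
\end{itemize}
Property (b) holds because the only pair of boundary points preserved by a loxodromic isometry is its pair of fixed points.

\begin{proposition}\label{oneclass}
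All exponentially growing elements of $\Out(F_n)$ are equivalent.
\end{proposition}
\begin{proof}
Fix a basis $x_1,\dots,x_n$. The exponentially growing automorphisms of $\langle x_i,x_j\rangle$, extended by the identity, commute with those for any disjoint pair $\{k,l\}$. So they lie in one class $C_{ij}$, and $C_{ij}=C_{kl}$. It suffices to show that all $C_{ij}$ coincide. Indeed, each Nielsen generator involves at most two basis elements, so it then stabilizes this class by (a), and (b) finishes the proof. For $n\geq 5$ we have $C_{12}=C_{45}=C_{13}$, and we are done by symmetry.

Let $n=4$, denote the basis by $a,b,c,d$, and let $H$ be the stabilizer of $C=C_{ab}=C_{cd}$. It contains $\Aut\langle a,b\rangle\times\Aut\langle c,d\rangle$ and the exchange $a\leftrightarrow c$, $b\leftrightarrow d$. By symmetry it is enough to show $C=C_{ac}$.

Identify $F_4$ with $\pi_1(\Sigma-p)$, where $\Sigma$ is a closed surface of genus two and the puncture has class $z=aba^{-1}b^{-1}cdc^{-1}d^{-1}$. Let $p$ lie on a curve which cuts $\Sigma$ into one-holed tori $\Sigma_1,\Sigma_2$ carrying $\langle a,b\rangle$ and $\langle c,d\rangle$. Partial pseudo-Anosov maps supported in the interior of one $\Sigma_i$ belong to $C$, and they commute with pushing $p$ along loops in the other. Hence $H$ contains the point pushing subgroup $\pi_1(\Sigma,p)$. This subgroup contains pseudo-Anosov elements by Kra's theorem, and it is normal in the extended mapping class group of $\Sigma-p$. By (b) and (a), $H$ contains this mapping class group. By the Dehn--Nielsen--Baer theorem, $H$ therefore contains the stabilizer of the conjugacy class of $z$ (see \cite{FM12} for these results).

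For $u,v\in\langle b,c\rangle$ let $(u,v)$ be the automorphism $a\mapsto ua$, $d\mapsto vd$ which fixes $b$ and $c$. The pairs which belong to $H$ form a subgroup of $\langle b,c\rangle\times\langle b,c\rangle$ containing $(b,1)$ and $(1,c)$. For $w=b^{-1}c$, the automorphism $(w,w)$ maps $z$ to $wzw^{-1}$ and so lies in $H$. Thus $(c,b^{-1})\in H$. Conjugation by the inversion of $b$ gives $(c,b)\in H$, and hence $(c^2,1)\in H$. So $H$ contains $a\mapsto c^2a$ and, by the exchange, $c\mapsto a^2c$. Their product is an exponentially growing automorphism of $\langle a,c\rangle$, and $C=C_{ac}$ by (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
In (1), all exponentially growing elements of $\Gamma$ have the same pair of fixed points by Proposition \ref{oneclass}, so this pair is $\Gamma$-invariant. A subgroup $\Gamma'$ of index at most two carries a Busemann quasimorphism. Hence the commutators $[g,h]$ with $g,h\in\Gamma'$ have uniformly bounded translation length on $X$. But if $g,h\in\Gamma'$ are independent loxodromic elements of $\FS(F_n)$, the translation length of $[g^k,h^k]$ on $\FS(F_n)$ tends to infinity. This excludes an equivariant coarsely Lipschitz map.

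For (2), let $\alpha$ and $\alpha'$ be the automorphisms of $\langle x_1,x_2\rangle$ and $\langle x_3,x_4\rangle$ given by Example \ref{flip}, extended by the identity. They commute. In the index two subgroup ${\rm SOut}(F_n)$, the element $\alpha$ is conjugate to $\alpha'$, and $\alpha\alpha'$ is conjugate to $\alpha^{-1}\alpha'$. By Lemma \ref{basic}(1), we have $\tau(\alpha)=0$ in every action of ${\rm SOut}(F_n)$ on a hyperbolic space. So ${\rm SOut}(F_n)$ acts nontrivially on the set of factors. Baumeister, Kielak and Pierro \cite{BKP19} showed that for large $n$, every action of ${\rm SAut}(F_n)$ on fewer than $2^{n/2}$ points is trivial.
\end{proof}

\section{Shadows of tiles}\label{sec:shadows}

In this section $F=F_n$ with $n\geq 2$, and $\phi$ is loxodromic on $\FS(F)$. Theorem \ref{wwpd} is not affected by changing $x$ or by passing to a power, so we assume that $\phi$ and $\phi^{-1}$ are rotationless. The filling laminations $\Lambda^+$ of $\phi$ and $\Lambda^-$ of $\phi^{-1}$ belong to the top strata of CTs. Let $T,f,\lambda,\ell$ be the data of Section \ref{sec:tiles} for $\phi$, and let $T'$ be the tree for $\phi^{-1}$.

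For a free splitting $S$ and a conjugacy class $c=[g]$, let $\Vert c\Vert_S$ be the translation length of $g$, counted in edges. We let $\Out(F)$ act on the left, so that $\Vert\theta c\Vert_{\theta S}=\Vert c\Vert_S$. A \emph{path} is a nontrivial finite geodesic edge path, and $|\sigma|$ is the number of edges of the path $\sigma$. For $\sigma\subset S$ let $\langle\sigma,c\rangle_S$ be the number of $\langle g\rangle$-orbits of translates of $\sigma$ on the axis of $g$. It is zero if $g$ is elliptic. Paths are not oriented, and they have trivial stabilizers.

A free splitting is a collapse of the universal cover of a marked graph. So each of its edges divides $\partial F$ into two nonempty open sets, which do not depend on the choice of the graph. For a path $\sigma\subset T$ let $\sigma^-,\sigma^+\subset\partial F$ be the sets cut off by its first and last edge on the outer side.

\begin{definition}
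The \emph{shadow} $\sigma|S$ of a path $\sigma\subset T$ in a free splitting $S$ is the union of the edges of $S$ which separate $\sigma^-$ from $\sigma^+$.
\end{definition}

These edges are crossed by every line from $\sigma^-$ to $\sigma^+$, and any edge between two of them also separates $\sigma^-$ from $\sigma^+$. As $\sigma^\pm$ are open, the shadow is empty or a path. Shadows are equivariant, they are compatible with collapses, and the shadow of a subpath of $\sigma$ is contained in $\sigma|S$.

\begin{lemma}\label{count}
For each path $\sigma\subset T$ there is $\kappa(\sigma)>0$ such that for all $S$ with $\pi=\sigma|S\neq\emptyset$ and all $c$,
\[\langle\sigma,c\rangle_T\leq\langle\pi,c\rangle_S\quad\text{and}\quad |\pi|\,\langle\sigma,c\rangle_T\leq\kappa(\sigma)\Vert c\Vert_S.\]
\end{lemma}
\begin{proof}
If $h\sigma$ lies on the axis of $g$ in $T$, then $h\pi$ lies on its axis in $S$. This gives the first inequality. Let $\sigma_1,\sigma_2$ be translates of $\sigma$ on the axis, oriented along it, such that $\sigma_1$ ends before a branch point of $T$ and $\sigma_2$ begins after it. Then $\sigma_1^+\cap\sigma_2^-\neq\emptyset$, so their shadows have no common edge. Branch points occur with bounded gaps. Hence each edge of $S$ lies in the shadows of a bounded number of translates on the axis, which gives the second inequality.
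\end{proof}

The next lemma is close in spirit to the use of filling paths in \cite{HM25}.

\begin{lemma}\label{nonempty}
There is $p\geq 1$ such that every $m$-tile with $m\geq p\,d(S,T)$ has nonempty shadow in $S$.
\end{lemma}
\begin{proof}
Fix an edge $e\subset\ell$. By (T2), and since $\Lambda^+$ fills, $R(e)$ lies in no proper free factor. Ascending chains of free factors stabilize. So there is a path $\sigma_0$ with $e\subset\sigma_0\subset\ell$ such that $J=\{h\mid he\subset\sigma_0\}$ lies in no proper free factor. Choose $p$ so that each $p$-tile contains a translate of $\sigma_0$.

We argue by induction on $d(S,T)$, the case $S=T$ being clear. Let $S$ be adjacent to $S'$, and suppose that all $m$-tiles have nonempty shadow in $S'$. If $S$ collapses to $S'$, the same holds in $S$. So let $S'$ collapse to $S$, and let $\sigma$ be an $(m+p)$-tile. After a translation, $\sigma$ contains $\Phi^m(h)f^m(e)$ for all $h\in J$. If $\sigma|S$ is empty, the path $\sigma|S'$ collapses to a vertex $v$ of $S$. This path contains the nonempty shadow of $f^m(e)$ and its translates by $\Phi^m(J)$. So $\Phi^m(J)$ fixes $v$. This is impossible, because the stabilizer of $v$ is a proper free factor.
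\end{proof}

\begin{lemma}\label{persist}
There is $m_0$ with the following property. For each path $\sigma\subset\ell$ there are $\epsilon,k_0>0$ such that $\langle\sigma,\phi^kc\rangle_T\geq\epsilon\lambda^k$ whenever $k\geq k_0$ and the axis of $c$ in $T$ contains an $m_0$-tile.
\end{lemma}
\begin{proof}
In this proof, give $T$ the metric for which $f$ stretches each edge by $\lambda$. By bounded cancellation and summation of a geometric series, there is $C>0$ such that $f^k$ maps every segment $[x,y]$ into the $C\lambda^k$-neighborhood of $[f^kx,f^ky]$. It follows that $f^k$ maps the axis of $g$ into the $C\lambda^k$-neighborhood of the axis of $\Phi^k(g)$. Choose $m_0$ so that each $m_0$-tile $[x,y]$ contains an edge $e$ at distance at least $2C$ from $x$ and $y$. If $[x,y]$ lies on the axis of $g$, then the $k$-tile $f^k(e)$ lies on the axis of $\Phi^k(g)$.

The translation length of $\Phi^k(g)$ is at least a fixed multiple of $\lambda^k$. Indeed, if $d(x,y)$ exceeds the translation length of $g$, then every turn of the axis has a translate in $[x,y]$, and $f^k$ is injective on the axis. Otherwise $y\in[x,g^{\pm1}x]$. Then $\Phi^k(g)$ moves $f^kx$ by at least $3C\lambda^k$, so its translation length is at least $C\lambda^k$.

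By (T1), for large $k$ the number of translates of $\sigma$ in $f^k(e)$ is at least a fixed multiple of $\lambda^k$. By the previous paragraph, only a bounded number of them lie in any one orbit of $\Phi^k(g)$.
\end{proof}

The three preceding lemmas also hold for $\phi^{-1}$ and $T'$. The two sides are linked by weak attraction theory.

\begin{theo}[Theorems F and H of \cite{HM20}]\label{attraction}
There is a $\phi$-invariant set $\mathcal{N}$ of conjugacy classes with the following properties. It is the set of elliptic classes for an action of $F$ on a real tree without global fixed point. For all neighborhoods $V^\pm$ of generic leaves of $\Lambda^\pm$ in the space of lines, there is $m$ such that every conjugacy class $c\notin\mathcal{N}$ satisfies $c\in V^-$ or $\phi^mc\in V^+$.
\end{theo}

We use this to locate the time at which a conjugacy class starts to grow, an idea which also underlies \cite{HM19}.

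\begin{lemma}\label{transition}
For all $D,K>0$ and each path $\sigma\subset\ell$ there are $\epsilon,N_0>0$ with the following property. If $d(S,T)\leq D$, $c\notin\mathcal{N}$ and $\Vert c\Vert_S\leq K$, then $\langle\sigma,\phi^Nc\rangle_T\geq\epsilon\lambda^N$ for all $N\geq N_0$.
\end{lemma}
\begin{proof}
Choose $m_0$ as in Lemma \ref{persist} for both $T$ and $T'$. Let $V^+$ and $V^-$ be the sets of lines which contain an $m_0$-tile in $T$ and in $T'$, respectively. By Lemma \ref{nonempty} there is a tile $\sigma'\subset T'$, depending only on $D$, with nonempty shadow in $S$. By Lemma \ref{count} we have $\langle\sigma',c\rangle_{T'}\leq\kappa(\sigma')K$. Lemma \ref{persist} for $\phi^{-1}$ then gives a number $k=k(D,K)$ with $\phi^kc\notin V^-$. So $\phi^{k+m}c\in V^+$ by Theorem \ref{attraction}, and Lemma \ref{persist} for $\phi$ completes the proof.
\end{proof}

Put
\[\Omega(D,N)=\{\theta\in\Out(F)\mid d(\theta T,T)\leq D,\ d(\theta\phi^NT,\phi^NT)\leq D\}.\]
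For a tile $\eta\subset\ell$ let $P_\eta$ be the group of outer automorphisms with a representative fixing $R(\eta)$ pointwise. By (T2), such a representative fixes the endpoints of $\ell$. So $P_\eta$ stabilizes $\Lambda^+$.

\begin{proposition}\label{cosets}
Let $D>0$ and let $\eta\subset\ell$ be an $m$-tile with $m\geq pD$. Then for some $N$, the set $\Omega(D,N)$ is contained in finitely many left cosets of $P_\eta$.
\end{proposition}
\begin{proof}
There is a finite set $R_0\subset R(\eta)$ such that any two automorphisms of $F$ which agree on $R_0$ agree on $R(\eta)$. This is Guba's argument: embed $F$ in ${\rm SL}(2,\mathbb{Z})$, note that agreement of two representations on an element is a polynomial condition, and apply Hilbert's basis theorem. Choose a path $\sigma\subset\ell$ which contains $\eta$ and $h\eta$ for all $h\in R_0$.

Let $\mathcal{C}$ be the set of conjugacy classes of the elements of a basis and of their pairwise products, and let $K$ bound their lengths in $T$. By Serre's lemma, no automorphism maps $\mathcal{C}$ into $\mathcal{N}$. Take $\epsilon,N_0$ from Lemma \ref{transition}. By (T1), fix $C$ so that each $k$-tile has at most $C\lambda^k$ edges. Put $L=\kappa(\sigma)KC/\epsilon$, choose $M\geq 0$ with $2KCL\lambda^{-M}<\epsilon$, and let $N\geq\max\{M,N_0\}$.

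Let $\theta\in\Omega(D,N)$, with representative $\Theta$. Realize $S=\theta^{-1}T$ as the tree $T$ on which $g$ acts by $\Theta(g)$. Then $\pi=\sigma|S$ can be viewed as a path in $T$. We claim that it lies in an $M$-tile.

The element $\theta'=\phi^{-N}\theta^{-1}\phi^N$ satisfies $d(\theta'T,T)\leq D$. Choose $c_0\in\mathcal{C}$ with $\theta'c_0\notin\mathcal{N}$, and put $c=\phi^Nc_0$. As $\Vert\theta'c_0\Vert_{\theta'T}\leq K$ and $\phi^N\theta'c_0=\theta^{-1}c$, Lemma \ref{transition} gives $\langle\sigma,\theta^{-1}c\rangle_T\geq\epsilon\lambda^N$. By Lemma \ref{count},
\[\langle\pi,c\rangle_T\geq\epsilon\lambda^N\quad\text{and}\quad|\pi|\,\epsilon\lambda^N\leq\kappa(\sigma)\Vert c\Vert_T\leq\kappa(\sigma)KC\lambda^N.\]
Thus $|\pi|\leq L$. The axis of $c$ lies in the $f^N$-image of the axis of $c_0$. So it is covered by at most $KC\lambda^{N-M}$ many $M$-tiles per period. Mark the endpoints of the intersections of these tiles with the axis. If $\pi$ lies in no $M$-tile, then each translate of $\pi$ on the axis has a marked point in its interior. Hence $\langle\pi,c\rangle_T\leq 2KCL\lambda^{N-M}<\epsilon\lambda^N$. This contradiction proves the claim.

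Composing $\Theta$ with an inner automorphism translates $\pi$. By (T1) we may therefore choose $\Theta$ so that $\pi$ lies in a finite set $Y$ of edges of $T$ which does not depend on $\theta$. For $h\in R_0$, the path $\pi$ contains both $\eta|S$, which is nonempty by Lemma \ref{nonempty}, and its image under $\Theta(h)$. So $\Theta(h)$ maps an edge of $Y$ to an edge of $Y$. Only finitely many elements of $F$ do this. Hence there are finitely many possibilities for the restriction of $\Theta$ to $R_0$, and therefore to $R(\eta)$.
\end{proof}

Let $\xi^\pm$ be the fixed points of $\phi$ in $\partial\FS(F)$.

\begin{proof}[Proof of Theorem \ref{wwpd}]
We may take $x=T$. If the theorem fails for $D$, there are elements $\theta_i$ with $(\theta_i\xi^-,\theta_i\xi^+)\neq(\xi^-,\xi^+)$ which move $\phi^jT$ by at most $D$ for $|j|\leq i$. Then $\theta_i\xi^\pm\to\xi^\pm$. By Proposition \ref{cosets} and Theorem \ref{HM}, the sequences $\theta_i\xi^\pm$ take only finitely many values. This is a contradiction.
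\end{proof}

Let now $g$ be a loxodromic element of a group $G$ acting on a hyperbolic space, and write $x_j=g^jx$ for a point $x$. There is $C>0$ with
\begin{equation}\label{linear}
k\tau(g)\leq d(x_0,x_k)\leq k\tau(g)+C\qquad(k\geq 0).
\end{equation}
Following \cite{BFu02}, consider translates of this orbit which run backwards along it. Call $g$ \emph{reversible in $G$} if there is $r>0$ such that for arbitrarily large $k$, some element of $G$ maps $x_0$ and $x_k$ to within distance $r$ of points $x_a$ and $x_b$ with $b<a$. This does not depend on $x$, and it is unchanged by passing to powers of $g$. Let $\IA$ be the kernel of the action of $\Out(F_n)$ on $H_1(F_n;\mathbb{Z}/3)$.

\begin{proposition}\label{irreversible}
No element of $\IA$ which is loxodromic on $\FS(F_n)$ is reversible in $\IA$.
\end{proposition}
\begin{proof}
Suppose that $\phi$ is reversible, and put $x_j=\phi^jT$. Multiply the reversing elements on both sides by powers of $\phi$. By (\ref{linear}) and stability of quasi-geodesics, we obtain $D>0$ and $\theta_i\in\IA$ with $d(\theta_ix_j,x_{-j})\leq D$ for $|j|\leq i$. By Theorem \ref{wwpd}, $\theta_l^{-1}\theta_i$ fixes $\xi^\pm$ for all large $i,l$. Since $\theta_i\xi^\pm\to\xi^\mp$, some $\theta=\theta_i$ exchanges $\xi^+$ and $\xi^-$.

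This element is not loxodromic, so its orbits are bounded by Theorem \ref{HM}. Using (\ref{linear}) again and increasing $D$, we get
\[d(\theta x_j,x_{-j})\leq D\quad\text{and}\quad d(\theta^{2i}x_j,x_j)\leq D\qquad\text{for all }i,j\in\mathbb{Z}.\]
Let $\eta\subset\ell$ be an $m$-tile with $m\geq\max\{pD,m_0\}$. For each $j$, the group $\phi^{-j}\langle\theta^2\rangle\phi^j$ lies in all the sets $\Omega(D,N)$. By Proposition \ref{cosets}, a positive power of $\phi^{-j}\theta\phi^j$ lies in $P_\eta$.

Choose disjoint translates $h_1\eta,h_2\eta\subset\ell$ which point in the same direction along $\ell$. The axis of $h_2h_1^{-1}$ contains $h_1\eta$, and the conjugacy class $c$ of this element is fixed by $P_\eta$. Thus each class $\phi^jc$ is $\theta$-periodic. An element of $\IA$ fixes all its periodic conjugacy classes \cite[Theorem B]{HM20}, so $\theta\phi^jc=\phi^jc$. The splitting $S_j=\phi^j\theta\phi^jT$ therefore satisfies
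\[d(S_j,T)\leq D\quad\text{and}\quad\Vert\phi^{2j}c\Vert_{S_j}=\Vert c\Vert_T.\]
By Lemmas \ref{nonempty} and \ref{count}, the numbers $\langle\eta,\phi^{2j}c\rangle_T$ are bounded. This contradicts Lemma \ref{persist}.
\end{proof}

\section{Actions of finite index subgroups on quasi-lines}\label{sec:lines}

We now pass from filling laminations to arbitrary ones and prove Theorem \ref{virtual}. For a marked graph $G$ and a free factor $A$ of rank at least two, let $A|G\in\FS(A)$ be the minimal subtree of $A$ in $\tilde G$. The following is the Main Theorem of \cite{BF14} combined with the construction of \cite{BBF15}. We add $F_n$ as a color of its own, with $Y=\FS(F_n)$. For $n=2$ this is the only color.

\begin{theo}\label{colors}
There are a finite index subgroup $\Gamma_0<\Out(F_n)$, a number $\kappa>0$ and a partition of the conjugacy classes of free factors of rank at least two into finitely many $\Gamma_0$-invariant colors with the following property. For each color there is a hyperbolic $\Gamma_0$-space $Y$ which equivariantly contains disjoint convex copies of the graphs $\FS(A)$ of this color. For $A\neq B$, the nearest point projection of $\FS(A)$ to $\FS(B)$ is contained in the $\kappa$-neighborhood of $B|G$, for any marked graph $G$ in which $A$ is represented by a subgraph.
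\end{theo}

We put $\Gamma=\Gamma_0\cap\IA$. The next lemma is essentially contained in \cite{Fu98,BFu02}. We include the argument because we need that $r$ does not depend on $k$.

\begin{lemma}\label{counting}
Let $G$ act on a hyperbolic space $Y$, let $x\in Y$, and let $g\in G$ be loxodromic and not reversible in $G$. There is $r>0$ such that for every large $k$ there is a homogeneous quasimorphism $q$ on $G$ with the following properties.
\begin{enumerate}
\item $q(g)\neq 0$.
\item If $q(h)\neq 0$, then for some $j$ the $r$-neighborhood of a geodesic $[x,h^jx]$ contains a translate of $\{x,g^kx\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $W=C+1$ with $C$ as in (\ref{linear}). Let $w$ be an oriented geodesic from $x_0$ to $x_k$, of length at least $2W$. The \emph{cost} of a rectifiable curve is its length minus $W$ times the maximal number of non-overlapping oriented translates of $w$ in it. Let $d^+(y,z)$ be the infimum of the costs of curves from $y$ to $z$.

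The cost of a curve is at least half its length. It is subadditive under concatenation, and cutting a curve at a point raises the total cost by at most $W$. Call a curve from $y$ to $z$ \emph{cheap} if its cost is at most $d^+(y,z)+1$. A subarc of a cheap curve with endpoints $u,v$ has cost at most $d(u,v)+2W+1$. So cheap curves are quasi-geodesics with constants independent of $k$. Moreover, $|d^+(y,z)-d^+(y,u)-d^+(u,z)|\leq W+1$ for $u$ on a cheap curve from $y$ to $z$.

Hence the antisymmetric invariant function $\Delta(y,z)=d^+(z,y)-d^+(y,z)$ is additive up to a bounded error at points near $[y,z]$. Applying this at the center of a triangle shows that $h\mapsto\Delta(x,hx)$ is a quasimorphism. Let $q$ be its homogenization. If cheap curves between $x$ and $h^jx$ contain no translate of $w$, then $|\Delta(x,h^jx)|\leq 1$. This gives (2).

As $g$ is not reversible, for large $k$ no cheap curve from $x_{jk}$ to $x_0$ with $j\geq 1$ contains a translate of $w$. So $d^+(x_{jk},x_0)\geq jk\tau(g)-1$. Concatenating $j$ translates of $w$ gives $d^+(x_0,x_{jk})\leq jk\tau(g)-j$. Thus $q(g^k)\geq 1$.
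\end{proof}

\begin{lemma}\label{polynomial}
Let $\psi$ grow polynomially and be represented by a CT on the marked graph $G$. Then $d(B|G,B|\psi^jG)\leq 2$ in $\FS(B)$ for all $j$ and all free factors $B$ of rank at least two.
\end{lemma}
\begin{proof}
Each stratum is an edge $E_i$, which is mapped to $E_iu_i$ with $u_i$ in the lower filtration element $G_{i-1}$. Let $i$ be minimal such that $B$ is conjugate into the fundamental group of a component $H$ of $G_i$. Then $B$ is not elliptic in the splitting of $\pi_1(H)$ dual to $E_i$. The induced free splitting of $B$ is a collapse of $B|G$. Since $\psi$ preserves the conjugacy classes of all these groups $\pi_1(H)$ together with their splittings, the same construction for $\psi^jG$ yields the same splitting of $B$.
\end{proof}

\begin{proposition}\label{detect}
For each exponentially growing $\phi\in\Gamma$ there is a homogeneous quasimorphism on $\Gamma$ which is nonzero on $\phi$ and vanishes on all polynomially growing elements.
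\end{proposition}
\begin{proof}
Let $A$ represent the support of an attracting lamination of $\phi$. After taking a power, $\phi$ preserves the conjugacy class of $A$, and it is loxodromic on $\FS(A)$ by Theorem \ref{HM}. Let $Y\supset\FS(A)$ be as in Theorem \ref{colors}. Choose a marked graph $G_0$ in which $A$ is a subgraph, and put $x=A|G_0$.

If $k$ is large and $\theta\in\Gamma$ maps $x$ and $\phi^kx$ into a given neighborhood of $\FS(A)$, then the projection of $\theta\FS(A)$ to $\FS(A)$ has large diameter. So $\theta$ preserves the conjugacy class of $A$. Its restriction to $A$ acts trivially on $H_1(A;\mathbb{Z}/3)\subset H_1(F_n;\mathbb{Z}/3)$. By Proposition \ref{irreversible}, applied to $A$, the element $\phi$ is not reversible for the action of $\Gamma$ on $Y$. Let $r$ and $q$ be given by Lemma \ref{counting}. We show that for large $k$, the quasimorphism $q$ vanishes on every polynomially growing $\psi\in\Gamma$.

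We may replace $\psi$ by a power and by a conjugate in $\Gamma$. Since $\Gamma$ acts cocompactly on the spine of Outer space, we may thus assume that $\psi$ is represented by a CT on a graph $G$ at distance at most $\kappa'$ from $G_0$ in the spine, where $\kappa'$ does not depend on $\psi$. The maps $G\mapsto B|G$ take collapses to collapses. So Lemma \ref{polynomial} gives $d(B|G_0,B|\psi^jG_0)\leq 2\kappa'+2$. For each $B$ of the color of $A$, the projections of $x$ and $\psi^jx$ to $\FS(B)$ are $\kappa$-close to $B|G_0$ and $B|\psi^jG_0$, and hence uniformly close to each other. By convexity and hyperbolicity, the $r$-neighborhood of $[x,\psi^jx]$ meets $\FS(B)$ in a set whose diameter is bounded independently of $\psi,j,B$ and $k$. A translate of $\{x,\phi^kx\}$ lies in some $\FS(B)$ and has diameter at least $k\tau(\phi)$. So $q(\psi)=0$ once $k$ exceeds a bound which does not depend on $\psi$.
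\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Enumerate $\Gamma=\{g_1,g_2,\dots\}$. If $g_i$ grows exponentially, let $q_i$ be given by Proposition \ref{detect} for $g_i$, and otherwise let $q_i=0$. Choose numbers $t_i>0$ inductively, and write $s_i=\sum_{l\leq i}t_lq_l(g_i)$. We require that the defect of $t_iq_i$ is at most $2^{-i}$, that
\[t_i|q_i(g_j)|\leq 2^{-i}|s_j|\qquad(j<i),\]
and that $s_i\neq 0$ if $g_i$ grows exponentially. All sufficiently small $t_i$ satisfy these conditions, because $s_j=0$ occurs only if $g_j$ grows polynomially, and then $q_i(g_j)=0$. The series $q=\sum t_iq_i$ converges pointwise to a homogeneous quasimorphism of defect at most one, and $|q(g_j)-s_j|\leq|s_j|/2$. Hence $q(g)\neq 0$ if and only if $g$ grows exponentially.

We conclude with the construction of \cite[Lemma 4.15]{ABO19}. Choose $\phi\in\Gamma$ with $a=q(\phi)>0$, and let $\Sigma=\{g\in\Gamma\mid |q(g)|\leq a+1\}$. Every $g\in\Gamma$ lies in $\phi^j\Sigma$ for some $j$ with $|j|\leq|q(g)|/a$. So $\Sigma$ generates $\Gamma$, and the word norm satisfies
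\[\frac{|q(g)|}{a+2}\leq|g|_\Sigma\leq\frac{|q(g)|}{a}+1.\]
Therefore $q$ is a quasi-isometry from the Cayley graph of $(\Gamma,\Sigma)$ to $\mathbb{R}$, and $g$ is loxodromic on this graph if and only if $q(g)\neq 0$.
\end{proof}

\end{document}
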